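# Individual and Marginalised SMEFT Limits with Guaranteed Coverage at Quadratic Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global fits of the Standard Model Effective Field Theory (SMEFT) to Gaussian data give exact confidence intervals when the dimension-6 coefficients enter linearly. This guarantee is lost once quadratic terms are included. We restore it for any number of operators and measurements, without priors or pseudo-experiments. For individual coefficients, $\Delta\chi^2\le5.14$ always gives at least 95% coverage, and no threshold of 4.9 or less does so. For $N$ coefficients we bound the tail of $\Delta\chi^2$ by an explicit sum of $\chi^2$ tails. It follows that $\Delta\chi^2\le4.25N+8.3$ always suffices, whereas the coverage of the conventional regions can tend to zero as $N$ grows. We also construct marginalised limits with guaranteed coverage from a convex optimisation. These attain the Neyman–Pearson bound on sensitivity whenever any valid procedure does, and we give a matrix positivity condition that is necessary and sufficient for this. The results are analytic, and no data are refitted.

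## 1 Introduction

Measurements at LEP, the Tevatron and the LHC test the electroweak, Higgs and top sectors of the Standard Model (SM) together. If new particles are heavy, their effects on all these measurements are described by a common set of SMEFT operators, whose coefficients must be constrained in a global fit.

Ellis, Madigan, Mimasu, Sanz and You [1] combined 341 measurements to obtain individual and marginalised 95% CL ranges for 34 coefficients. Their fit is linear in the coefficients, so it is analytic and its confidence levels are exact for Gaussian data. They pointed out that quadratic terms matter for the triple-gluon and top four-fermion operators, and left a global quadratic analysis to future work. Later fits have added quadratic terms [2,3], flavour data and operator running [4], and full experimental likelihoods [5,6].

The statistical guarantee has not kept pace. Quadratic fits generally quote either Bayesian intervals or intervals based on Wilks' theorem, which need not hold in this setting [7,8]. The closest earlier work is that of Bernlochner, Fry, Menary and Persson [8]. They found the distribution of $\Delta\chi^2$ for up to two coefficients that are each purely linear or purely quadratic, without cross terms, and gave a partly numerical solution for one coefficient with both terms. CMS has checked individual limits with pseudo-experiments and found slight undercoverage for nine coefficients [5]. ATLAS has checked selected coefficients [9]. We know of no analytic treatment of the general case in this literature.

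We present here coverage guarantees for arbitrary linear, quadratic and cross terms. They hold at every point of parameter space, including in the presence of flat directions and multiple minima.

Several of our tools are established ones. Comparing a model with a cone goes back to Chernoff [10]. Bounding curvature integrals by slicing and Bézout's theorem is the strategy used for volumes of tubes in Refs. [11], where the bounds depend on the ambient dimension. The Gaussian maximum we study can be controlled up to constants or logarithms by general estimates for polynomials [12], and has been analysed in detail in the rotation-invariant case [13]. Tests that assume bounded curvature were given in Ref. [14]. Our marginalised limits combine Pratt's optimality criterion [15] with separating-hyperplane tests [16]. To our knowledge, the new elements are the nearly sharp individual threshold, the tail bound for general $N$ with its exact leading weight, and the positivity criterion for marginalised limits.

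The improvement on Ref. [1] and its successors therefore concerns the inference. We do not quote new numerical bounds on any operator.

The layout is as follows. Section 2 specifies the predictions and Section 3 the fitting procedure. Section 4 contains the results for individual, joint and marginalised fits, and Section 5 applies them to ultraviolet (UV) completions. Section 6 summarises our conclusions. Appendix A proves the tail bound and Appendix B gives worst-case examples.

## 2 SMEFT framework

We consider $m$ observables and $N$ real coefficients $C_i$, absorbing the factors of $1/\Lambda^2$. The predictions are

$$
\mu_A(C)=\mu_A^{\rm SM}+H_{Ai}C_i+C^TQ_AC ,\qquad A=1,\dots,m. \tag{1}
$$

The matrix $H$ and the symmetric matrices $Q_A$ are arbitrary. The fit of Ref. [1] has $Q_A=0$. When $\mu_A$ is a cross section obtained by squaring an amplitude linear in $C$, $Q_A$ is positive semidefinite, written $Q_A\succeq0$.

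We also allow two extensions.

*Linear nuisance parameters.* A term $K\nu$ may be added to Eq. (1), with $K$ a fixed matrix and $\nu$ free. The parameters $\nu$ can be dimension-8 coefficients, or dimension-6 coefficients whose quadratic and cross terms are neglected. They are not counted in $N$.

*Ratios.* We say that the predictions have degree $p$ if they are polynomials of degree at most $p$ divided by a common positive polynomial of degree at most $p$. Eq. (1) has $p=2$. Including unexpanded Higgs signal strengths $\sigma\,\Gamma_f/\Gamma_H$, with each factor quadratic, gives $p=4$. Except where $p$ appears explicitly, we assume Eq. (1).

## 3 Fitting procedure

As in Ref. [1], the data $y$ are Gaussian with a fixed, known covariance $V$, and

$$
\chi^2(C)=\big(y-\mu(C)\big)^TV^{-1}\big(y-\mu(C)\big),\qquad \Delta\chi^2(C)=\chi^2(C)-\inf_{C'}\chi^2(C').
$$

We follow Ref. [1] in calling profiled limits "marginalised". We write $G_k(t)=\Pr(\chi^2_k>t)$, $\Phi$ for the standard normal distribution function, and $x_+=\max(x,0)$.

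Let $C_0$ be the true point. Then $z=V^{-1/2}(y-\mu(C_0))$ is a standard Gaussian vector. Defining $\delta(x)=V^{-1/2}[\mu(C_0+x)-\mu(C_0)]$, we have

$$
\Delta\chi^2(C_0)=\sup_x\big[\,2z\cdot\delta(x)-|\delta(x)|^2\big]. \tag{2}
$$

The region $\Delta\chi^2\le t$ has coverage $1-\Pr(\Delta\chi^2(C_0)>t)$. Maximising over the length of $\delta$ at fixed direction gives

$$
\Delta\chi^2(C_0)\le Z_+^2,\qquad Z=\sup_{\delta(x)\ne0}\frac{z\cdot\delta(x)}{|\delta(x)|}. \tag{3}
$$

Three observations extend the reach of any upper bound on Eq. (2).

1. Minimising over linear nuisance parameters projects $z$ and $\delta$ orthogonally to the columns of $V^{-1/2}K$. The projected problem has the same form, with the same $N$.
2. Restricting the fit to a set containing $C_0$ can only decrease Eq. (2).
3. The marginalised $\Delta\chi^2$ for any function of $C$, evaluated at its true value, is at most $\Delta\chi^2(C_0)$.

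An elementary bound follows from treating each monomial in Eq. (1) as an independent parameter. It gives $\Pr(\Delta\chi^2(C_0)>t)\le G_r(t)$ with $r=\min\{m,N(N+3)/2\}$. We use this as a benchmark.

## 4 Global results

### 4.1 Individual limits

> **Result 1.** For $N=1$, any true value and any number of linear nuisance parameters,
> $$\Pr\big(\Delta\chi^2(C_0)>t\big)\le\tfrac12G_1(t)+\tfrac12G_2(t). \tag{4}$$
> The smallest threshold that gives 95% coverage in all such fits lies between 4.9 and 5.14. The worst-case coverage of the conventional threshold 3.84 lies between 90.1% and 91.0%.

To prove Eq. (4), write $\delta(x)=x\,\ell+x^2q$. If the vectors $\ell$ and $q$ are linearly dependent, the predictions lie on a line through the origin, and the tail is at most $G_1\le\frac12(G_1+G_2)$.

Otherwise they lie in the half-plane $\{a\ell+bq:\ b\ge0\}$. Choose orthonormal coordinates with the first axis along $\ell$ and the second pointing into this half-plane. The supremum in Eq. (2) over the whole half-plane is $z_1^2+(z_2)_+^2$. Conditioning on the sign of $z_2$ gives Eq. (4).

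The right-hand side of Eq. (4) is 0.04996 at $t=5.14$ and 0.0983 at $t=3.84$. The other ends of the two ranges come from a two-bin example in Appendix B.1. There a precise measurement admits a second solution with the opposite sign of the amplitude, and a weaker measurement only partly resolves the ambiguity. A second mode of this type appears for $C_{\tau H}$ in Ref. [1].

Result 1 applies to published individual limits based on Eq. (1) and a Gaussian likelihood: their nominal 95% ranges have at least 90% coverage. It also applies to the marginalised limit on $C_G$ if the $C_G^2$ terms alone are added to the 34-operator fit.

### 4.2 Joint fits to many operators

> **Result 2.** For $N$ coefficients and predictions of even degree $p$, at every true point and for all $t>0$,
> $$\Pr\big(\Delta\chi^2(C_0)>t\big)\le\frac12\sum_{k=1}^{N+1}\binom{N+1}{k}\,p^{\,k-1}(p-1)^{N+1-k}\,G_k(t). \tag{5}$$
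> For quadratic predictions the right-hand side is
> $$B_N(t)=\sum_{k=1}^{N+1}2^{k-2}\binom{N+1}{k}G_k(t). \tag{6}$$

The bound does not depend on the number of measurements, their covariance, or the sizes of the linear and quadratic terms.

To derive it, write $\delta(x)$ as a polynomial vector $P(x)$ of degree at most $p$, divided by a positive function. The denominator cancels in Eq. (3). Every direction of $\delta$ is therefore a direction of the homogeneous map $F(x_0,x)=x_0^pP(x/x_0)$ in $N+1$ variables. Eq. (5) is then the lemma of Appendix A with $n=N$.

A closed-form threshold follows from the Chernoff inequality $G_k(t)\le\gamma^k e^{-t(1-\gamma^{-2})/2}$, valid for $\gamma>1$. By the binomial theorem, Eq. (5) is at most

$$
\frac{1}{2p}\,(p-1+p\gamma)^{N+1}\,e^{-t(1-\gamma^{-2})/2}.
$$

Taking $\gamma=9/4$ for $p=2$ and $\gamma=3$ for $p=4$, we find that 95% coverage is guaranteed by

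$$
t=4.25N+8.3\quad(p=2),\qquad\qquad t=6.1N+8.2\quad(p=4). \tag{7}
$$

By the third observation in Section 3, these thresholds cover all marginalised ranges and all principal directions simultaneously.

| $N$ | 1 | 2 | 3 | 4 | 5 | 34 |
|---|---|---|---|---|---|---|
| Wilks (not guaranteed) | 3.84 | 5.99 | 7.81 | 9.49 | 11.07 | 48.6 |
| Benchmark of Section 3, $m=341$ | 5.99 | 11.07 | 16.92 | 23.68 | 31.41 | 385 |
| This work | 5.14 | 10.4 | 14.4 | 18.4 | 22.5 | 153 |

*Table 1: Thresholds on $\Delta\chi^2$ at the 95% CL for quadratic predictions. The last row is rounded up, and uses Eq. (4) for $N=1$, Eq. (6) for $N=2$–$5$ and Eq. (7) for $N=34$.*

The examples in Appendix B show how far Result 2 could be improved.

*Large significance.* If none of the $N$ operators interferes with the SM, then $\delta$ is already homogeneous at the SM point, and the lemma gives the stronger bound $B_{N-1}(t)$. The worst-case tail in this class is $(1-o(1))B_{N-1}(t)$ as $t\to\infty$. The leading weight in the lemma is thus exact for $p=2$, and the general worst case lies asymptotically between $B_{N-1}$ and $B_N$.

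*Many operators.* There are fits in which $\Delta\chi^2(C_0)/N\to2$ in probability. The Wilks threshold grows as $N$, so its coverage tends to zero in these fits. The smallest universal threshold lies between $(2-o(1))N$ and $4.25N+8.3$. We have not determined the optimal constant.

### 4.3 Failure of a fixed threshold for marginalised limits

One might hope that a threshold near 5 would suffice for a single marginalised coefficient, whatever the value of $N$. This is false even without cross terms. Consider $N-1$ uncorrelated cross sections with a common error $\sigma$,

$$
\mu_A=(1+C_1)^2+C_{A+1}^2 . \tag{8}
$$

One operator rescales the SM amplitude, and each bin also receives a non-interfering contribution.

Let the SM be true. At $C_1=0$ the other coefficients absorb only upward fluctuations, leaving $\chi^2=\sum_A(-z_A)_+^2$. At $C_1=-1$ they fit any positive data exactly. As $\sigma\to0$, the coverage of the marginalised range for $C_1$ therefore tends to

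$$
2^{-(N-1)}\sum_{k=0}^{N-1}\binom{N-1}{k}\big[1-G_k(t)\big],\qquad G_0\equiv0 .
$$

For $t=3.84$ this is 71% at $N=7$, 45% at $N=11$ and less than 1% at $N=34$. The statistic concentrates around $(N-1)/2$, so any universal marginalised threshold must grow linearly with $N$.

The mechanism is similar to that behind the failure of the Burrus conjecture in constrained inverse problems [17]. The example does not show that any published limit undercovers this severely. It shows that a tighter guarantee must use the actual $H$ and $Q_A$.

### 4.4 Marginalised limits with guaranteed coverage

Write $C=(c,\theta)$, where $c$ is the coefficient of interest. The remaining parameters, including any linear ones, range over a set $\Omega$. This is either the whole space or an ellipsoid $\theta^TR\,\theta\le1$ expressing perturbativity. We measure data and predictions from the SM:

$$
\eta=V^{-1/2}(y-\mu^{\rm SM}),\qquad f(c,\theta)=V^{-1/2}\big(\mu(c,\theta)-\mu^{\rm SM}\big).
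$$

For a weight vector $w$, define

$$
M_c(w)=\inf_{\theta\in\Omega}w\cdot f(c,\theta),\qquad d(c)=\max_{|w|\le1}M_c(w),\qquad D(c)=\inf_{\theta\in\Omega}|f(c,\theta)| .
$$

Here $D(c)^2$ is the usual marginalised $\Delta\chi^2$ for data equal to the SM prediction.

The quantity $d(c)\le D(c)$ is the distance from the origin to the closed convex hull of $f(c,\Omega)$. To see this, let $f_c$ be the nearest point of the hull. Every $|w|\le1$ has $M_c(w)\le w\cdot f_c\le|f_c|$. When $f_c\neq0$, the projection theorem gives equality for $w_c=f_c/|f_c|$.

The function $M_c$ is concave and explicit. Write $w\cdot f=a_w+b_w\cdot\theta+\theta^TQ_w\theta$. For unrestricted $\theta$,

$$
M_c(w)=a_w-\tfrac14\,b_w^TQ_w^{+}b_w ,
$$

provided $Q_w\succeq0$ and $b_w$ lies in its range, where $Q_w^+$ is the pseudo-inverse. Otherwise $M_c(w)=-\infty$. For the ellipsoid, $M_c$ is a standard trust-region minimum. Finding $w_c$ is thus a convex problem, and it does not involve the observed data.

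Let $z_\alpha=\Phi^{-1}(1-\alpha)$. Our prescription is

$$
\text{exclude } c\quad\text{if}\quad d(c)>0\quad\text{and}\quad w_c\cdot\eta<d(c)-z_\alpha . \tag{9}
$$

> **Result 3.**
>
> (a) The values not excluded by Eq. (9) contain the true $c$ with probability at least $1-\alpha$, for every true $\theta\in\Omega$.
>
> (b) If the SM is true, a value with $d(c)>0$ is excluded with probability $\Phi(d(c)-z_\alpha)$. No procedure satisfying (a) excludes it with probability above $\Phi(D(c)-z_\alpha)$.
>
> (c) Let $\theta$ be unrestricted, and let $D(c)>0$ be attained at $\theta_*$. Some procedure satisfying (a) reaches the upper bound in (b) if and only if
> $$Q_*\equiv\sum_A\Big[V^{-1}\big(\mu(c,\theta_*)-\mu^{\rm SM}\big)\Big]_A\,Q_A^{\theta\theta}\;\succeq\;0, \tag{10}$$
> where $Q_A^{\theta\theta}$ is the block of $Q_A$ acting on $\theta$. In that case $d(c)=D(c)$, and Eq. (9) reaches the bound.
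>
> (d) For the ellipsoid, $D(c)-d(c)\le\max_{\theta\in\Omega}|q(\theta)|$, where $q(\theta)$ is the part of $f$ quadratic in $\theta$.

For (a), at the true point $w_c\cdot\eta$ is Gaussian with unit variance and mean at least $d(c)$. The exclusion probability is therefore at most $\alpha$. The same argument applies to any unit vector $w$ fixed in advance, with $d(c)$ replaced by a lower bound on $M_c(w)$. An imperfect optimisation over $w$ thus costs only sensitivity.

For (b), $w_c\cdot\eta$ has mean zero in the SM, which gives the first statement. Any valid procedure is a level-$\alpha$ test of each single point $(c,\theta)$. By the Neyman–Pearson lemma, its power against the SM is at most $\Phi(|f(c,\theta)|-z_\alpha)$. Taking the infimum over $\theta$ gives the second statement.

For (c), set $w_*=f(c,\theta_*)/D$. Since $\theta_*$ is a stationary point of $|f|^2$, it is also a stationary point of $w_*\cdot f$. This function is quadratic in $\theta$, so exactly

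$$
w_*\cdot f(c,\theta)=D+\frac1D(\theta-\theta_*)^TQ_*(\theta-\theta_*). \tag{11}
$$

If $Q_*\succeq0$, then $M_c(w_*)=D$ and hence $d=D$.

Conversely, suppose a valid procedure reaches the bound. By the uniqueness part of the Neyman–Pearson lemma, it agrees almost everywhere with the test $w_*\cdot\eta<D-z_\alpha$. Its exclusion probability at $(c,\theta)$ is then $\Phi(D-z_\alpha-w_*\cdot f)$. If $Q_*$ had a negative eigenvalue, Eq. (11) would make this exceed $\alpha$ for some $\theta$, contradicting (a).

For (d), a point of the convex hull is an average of $f(c,\theta)$ over a distribution on $\Omega$. Its mean $\bar\theta$ lies in $\Omega$, and its covariance $\Sigma$ obeys ${\rm tr}(R\Sigma)\le1$. Diagonalising $R^{1/2}\Sigma R^{1/2}$ gives $\Sigma=\sum_i\pi_i\theta_i\theta_i^T$ with $\theta_i\in\Omega$, $\pi_i\ge0$ and $\sum_i\pi_i\le1$. The average is therefore $f(c,\bar\theta)+\sum_i\pi_i\,q(\theta_i)$. Its length is at least $D-\max_\Omega|q|$, which completes the proof.

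Checking Eq. (10) requires one matrix diagonalisation at each point of an ordinary expected-limit scan. The condition holds automatically in three cases:

- individual fits, with or without linear nuisance parameters;
- linear fits;
- uncorrelated cross sections with $Q_A\succeq0$ whose predictions at $(c,\theta_*)$ are all at or above their SM values.

The last case includes any set of non-interfering operators constrained by uncorrelated cross sections. It also includes the example of Eq. (8), where the conventional method fails.

Wherever Eq. (10) holds, the median 95% CL exclusion boundary in the SM lies at $D(c)^2=z_{0.05}^2=2.71$. This is tighter than the conventional expected limit at $D(c)^2=3.84$, and its coverage is guaranteed.

The price, as in Ref. [15], is that Eq. (9) never excludes $c=0$. It is a tool for setting limits, and Results 1 and 2 should be used to assess evidence against the SM. In a linear fit with best-fit value $\hat c$ and marginalised error $\sigma_c$, Eq. (9) reduces to Pratt's interval

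$$
\big[\min(0,\hat c-1.645\,\sigma_c),\ \max(0,\hat c+1.645\,\sigma_c)\big].
$$

Testing with both signs of the weight vector, each at level $\alpha/2$, instead returns the symmetric ranges of Ref. [1].

## 5 Constraints on UV completions

### 5.1 Single-field extensions and stops

In the one-parameter tree-level models of Ref. [1], all coefficients are proportional to $|\lambda|^2/M^2$. The predictions in Eq. (1) are then quadratic in this single variable. Result 1 applies however many operators are generated, and the restriction $|\lambda|^2\ge0$ does not spoil it.

Raising the threshold from 3.84 to 5.14 lowers an expected mass limit by a factor $(3.84/5.14)^{1/4}=0.93$ when linear terms dominate. The factor is $(3.84/5.14)^{1/8}=0.96$ when quadratic terms dominate. If only an exclusion is wanted, Eq. (9) is optimal and avoids this loss.

At fixed $\tan\beta$, the four stop-induced coefficients used in Ref. [1] are linear in $1/m_{\tilde t}^2$ and $X_t^2/m_{\tilde t}^4$. The contour $\Delta\chi^2=10.4$ in the stop plane therefore has at least 95% coverage for predictions of the form (1).

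### 5.2 Surveys of operator combinations

Ref. [1] surveyed the pulls $P=(\chi^2_{\rm SM}-\chi^2_{\min})^{1/2}$ of subsets of its 34 operators. At quadratic order, the union bound shows that the SM produces a pull above $P$ in some $k$-operator subset with probability at most $\binom{34}{k}B_k(P^2)$. For $k=1$, Eq. (4) may replace $B_1$.

A pull of 3.5 in the single-operator survey, or 4.9 in the survey of pairs, is thus globally significant at the 5% level for any quadratic terms.

## 6 Summary and conclusions

We have extended the statistical guarantee of the linear global fit of Ref. [1] to quadratic order, for any number of operators. Individual limits need only a modest change of threshold, from 3.84 to 5.14, which is within 5% of the best universal value. Joint regions are covered by Eq. (5), whose threshold grows linearly with the number of operators and is independent of the number of measurements.

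No fixed threshold protects all marginalised limits. The construction in Eq. (9) does protect them, and Eq. (10) determines exactly when the Neyman–Pearson bound on their sensitivity can be reached.

These statements assume Gaussian data with a known covariance, and take the truncated predictions as exact. They do not cover low-count bins or omitted higher-order terms, although dimension-8 interference can be included through the nuisance parameters. Applying Eqs. (9) and (10) to a current dataset remains to be done. It requires only the inputs that quadratic fits already use.

## Appendix A: Proof of the tail bound

**Lemma.** Let $F:\mathbb R^{n+1}\to\mathbb R^m$ be a homogeneous polynomial map of even degree $p\geq 2$, and let $z$ be a standard Gaussian vector. Set $Z=\sup_{F(x)\ne0}z\cdot F(x)/|F(x)|$. Then, for $t>0$,

$$
\Pr(Z>\sqrt t)\le\frac12\sum_{a=0}^n\beta_a\,G_{a+1}(t),\qquad \beta_a=\binom{n+1}{a+1}p^a(p-1)^{n-a}.
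$$

The case $n=0$ is immediate, so we take $n\ge1$. We use two standard theorems.

*Kac–Rice formula* ([18], Theorems 6.2 and 6.4 with Proposition 6.5). Let $\Psi$ be a smooth Gaussian field with as many components as variables, and with a non-degenerate density $\rho_\Psi$ at each point. Its zeros are almost surely non-degenerate, and their expected number is
$$\int \rho_\Psi(0)\,\mathbb E\big[\,|\det\Psi'|\;\big|\;\Psi=0\big].$$
One may count only the zeros at which a jointly Gaussian continuous field exceeds a given level, by inserting the corresponding indicator. On a manifold we apply the formula in local orthonormal frames.

*Bihomogeneous Bézout theorem* [19]. Consider $r+s$ equations of bidegrees $(d_i,e_i)$ on $\mathbb{CP}^r\times\mathbb{CP}^s$. The number of isolated solutions is at most the coefficient of $X^rY^s$ in $\prod_i(d_iX+e_iY)$.

### A.1 Removing singularities

Append to $F$ all monomials of degree $p$, each multiplied by $\epsilon>0$, and append independent standard Gaussians to $z$. The new map $F_\epsilon$ is an injective linear image of the Veronese map. Since $p$ is even, $F_\epsilon/|F_\epsilon|$ embeds $\mathbb{RP}^n$ as a smooth compact submanifold $U$ of the unit sphere.

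At each $x$ with $F(x)\ne0$, the normalised scalar product converges to the original one as $\epsilon\to0$. Thus $Z>\sqrt t$ implies $Z_\epsilon>\sqrt t$ for all small $\epsilon$. By Fatou's lemma it suffices to prove the bound for $F_\epsilon$, which we now call $F$.

### A.2 Counting high critical points

For a vector $v$, consider the function $u\mapsto v\cdot u$ on $U$. Its gradient is the projection of $v$ on the tangent space $T_uU$. Its Hessian is $S_u(v)-(v\cdot u)\mathbb 1$, where $S_u$ is the second fundamental form of $U$ in the sphere.

The matrix $S_u(v)$ is linear in $v$ and depends only on the part of $v$ orthogonal to $u$ and $T_uU$. For standard Gaussian $v$, the value, the gradient and $S_u(v)$ are therefore independent.

The maximum of $z\cdot u$ occurs at a critical point. Applying the Kac–Rice formula to the gradient gives

$$
\Pr(Z>\sqrt t)\le(2\pi)^{-n/2}\int_U du\int_{\sqrt t}^\infty dr\,\Phi'(r)\;\mathbb E\,\big|\det\big(r\mathbb 1-S_u(z)\big)\big| .
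$$

Let $e_j(S)$ be the sum of the principal $j\times j$ minors of $S$, with $e_0=1$, and define $I_j=\int_U\mathbb E|e_j(S_u(z))|\,du$. Expanding the determinant in powers of $r$ and using the triangle inequality, we obtain

$$
\Pr(Z>\sqrt t)\le(2\pi)^{-n/2}\sum_{a=0}^nI_{n-a}\,\frac{2^{a/2}\,\Gamma\!\left(\frac{a+1}2\right)}{2\sqrt\pi}\,G_{a+1}(t). \tag{12}
$$

It remains to bound the $I_j$ independently of $F$.

### A.3 An auxiliary algebraic system

Fix $a$ and put $j=n-a$. Take independent standard Gaussian vectors $g_1,\dots,g_a,h_1,h_2$. For $\varphi\in(0,\pi)$ and $\lambda\in\mathbb R^a$, define

$$
h=h_1\cos\varphi+h_2\sin\varphi,\qquad v=h-\sum_i\lambda_ig_i ,
$$

$$
\Psi(u,\lambda,\varphi)=\big(g_1\cdot u,\ \dots,\ g_a\cdot u,\ \ h\cdot u,\ \ \nabla(v\cdot u)\big).
$$

This field has $n+a+1$ components and as many variables. Let $\mathcal N$ be its number of zeros.

The map $(\lambda,\varphi)\mapsto[\cos\varphi:\sin\varphi:-\lambda]$ is a diffeomorphism onto an affine chart of $\mathbb{RP}^{a+1}$. The vectors $\partial_0F,\dots,\partial_nF$ form a basis of the span of $u$ and $T_uU$. Locally, $\Psi=0$ therefore differs only by multiplication by an invertible matrix from the system

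$$
g_i\cdot F(x)=0\quad(i=1,\dots,a),\qquad v\cdot\partial_lF(x)=0\quad(l=0,\dots,n).
$$

Each non-degenerate zero of $\Psi$ thus gives a distinct isolated solution on $\mathbb{CP}^n\times\mathbb{CP}^{a+1}$. The two groups of equations have bidegrees $(p,0)$ and $(p-1,1)$. The coefficient of $X^nY^{a+1}$ in $(pX)^a\big((p-1)X+Y\big)^{n+1}$ is $\beta_a$, so

$$
\mathcal N\le\beta_a\quad\text{almost surely}. \tag{13}
$$

### A.4 Its expected number of solutions

Let $L$ be the $a\times n$ matrix with rows $\nabla(g_i\cdot u)$, and let $h'=\partial_\varphi h$. At a zero of $\Psi$ we have $v\cdot u=0$ and $\nabla(h\cdot u)=L^T\lambda$. The Jacobian with respect to $(u,\lambda,\varphi)$ is then

$$
\Psi'=\begin{pmatrix}L&0&0\\ \lambda^TL&0&h'\cdot u\\ S_u(v)&-L^T&\nabla(h'\cdot u)\end{pmatrix}.
$$

Subtract $\lambda^T$ times the first block row from the second, and choose a tangent basis adapted to $T=\ker L$. This gives

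$$
|\det\Psi'|=|h'\cdot u|\;\det(LL^T)\;\big|\det S_u(v)|_T\big| ,
$$

where $S|_T$ is the restriction of the quadratic form to $T$, and empty determinants equal one.

Put $\omega^2=1+|\lambda|^2$. The density of $\Psi$ at zero is $(2\pi)^{-(n+a+1)/2}\omega^{-n}$. Conditionally on $\Psi=0$, the following three objects are independent.

- The scalar $h'\cdot u$ is standard normal, so its mean absolute value is $\sqrt{2/\pi}$.
- The matrix $S_u(v)$ is distributed as $\omega S_u(z)$.
- The columns of $L$ are independent centred Gaussians with covariance $W=\mathbb 1-\lambda\lambda^T/\omega^2$, and $\det W=\omega^{-2}$.

We may therefore write $L=W^{1/2}L_0$ with $L_0$ standard Gaussian. The Cauchy–Binet formula gives $\mathbb E\det(LL^T)=\omega^{-2}\,n!/j!$. By rotational invariance, $T$ is a uniformly distributed $j$-plane, independent of $\det(LL^T)$.

The powers of $\omega$ combine to $\omega^{-(a+2)}$, and

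$$
\int_{\mathbb R^a}\omega^{-(a+2)}d\lambda=\frac{\pi^{a/2}}{\Gamma(a/2+1)} .
$$

The $\varphi$ integral gives a factor $\pi$, which cancels against $\sqrt{2/\pi}\,(2\pi)^{-1/2}$. The Kac–Rice formula thus yields

$$
\mathbb E\,\mathcal N=(2\pi)^{-(n+a)/2}\,\frac{n!}{j!}\,\frac{\pi^{a/2}}{\Gamma(a/2+1)}\int_U\mathbb E\,\big|\det S_u(z)|_T\big|\,du .
$$

Since $e_j(S)$ is the same in every orthonormal basis, the average of $\det S|_T$ over $T$ is $e_j(S)/\binom nj$. By Jensen's inequality, the last integral is at least $I_j/\binom nj$. Combining this with Eq. (13),

$$
I_{n-a}\le\beta_a\,(2\pi)^{n/2}\,\frac{2^{a/2}\,\Gamma(a/2+1)}{a!}.
$$

We insert this in Eq. (12) and use $\Gamma(\frac{a+1}2)\Gamma(\frac a2+1)=2^{-a}\sqrt\pi\,a!$. The coefficient of $G_{a+1}(t)$ is at most $\beta_a/2$, which proves the lemma.

## Appendix B: Worst-case examples

The SM is the true point in all three examples. In B.2 and B.3 the span of the observables contains a positive-definite quadratic form. An invertible linear change of observables, which leaves $\Delta\chi^2$ unchanged, therefore makes every $Q_A$ positive definite.

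### B.1 One operator

Take $\mu_1=(1-2C)^2$ and $\mu_2=(1+C)^2$, with independent errors $\sigma_1\to0$ and $\sigma_2=3/s$. The first measurement can be fitted exactly near $C=0$ and near $C=1$. At these two points $\delta_2$ tends to $0$ and $s$ respectively, so

$$
\liminf_{\sigma_1\to0}\Delta\chi^2(0)\ge z_1^2+(2sz_2-s^2)_+ .
$$

By Fatou's lemma, the limiting tail probability is at least

$$
G_1(t)+\mathbb E\left[\mathbf 1_{\{z_1^2\le t\}}\;\bar\Phi\!\left(\frac{t+s^2-z_1^2}{2s}\right)\right],\qquad\bar\Phi=1-\Phi .
$$

The argument of $\bar\Phi$ is positive, where this function is convex. We set $s=1.8$ and apply Jensen's inequality separately on $z_1^2\le1$ and $1<z_1^2\le t$. The first region has probability 0.6827, and the conditional mean of $z_1^2$ there is 0.2911.

For $t=4.9$, the second region has probability 0.2905 and conditional mean 2.141. The tail is at least

$$
0.02686+0.6827\,\bar\Phi(2.180)+0.2905\,\bar\Phi(1.666)\simeq0.0507>0.05 .
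$$

For $t=3.84$, the corresponding numbers are 0.2673 and 1.953. The tail is at least

$$
0.05004+0.6827\,\bar\Phi(1.886)+0.2673\,\bar\Phi(1.424)\simeq0.0909>0.09 .
$$

This completes the proof of Result 1.

### B.2 The leading weight

Take $N=n+1$ non-interfering coefficients $x_0,\dots,x_n$, with $n\ge1$ and

$$
\delta=\big(x_0^2,\ \ x_0x_i,\ \ \kappa\,x_i(x_i-x_0)\big)_{i=1,\dots,n}.
$$

As $\kappa\to\infty$, the predictions approach every point $(r,r\varepsilon,\xi)$ with $r>0$, $\varepsilon\in\{0,1\}^n$ and $\xi\in\mathbb R^n$. To see this, set $x_0=\sqrt r$ and solve $\kappa x_i(x_i-x_0)=\xi_i$ near $x_i=\varepsilon_ix_0$.

It follows that $\liminf\Delta\chi^2(0)\ge\chi_n^2+Y$, where the two terms are independent and

$$
Y=\max_\varepsilon\,(z'\cdot u_\varepsilon)_+^2,\qquad u_\varepsilon=\frac{(1,\varepsilon)}{|(1,\varepsilon)|}.
$$

Here $z'$ consists of the first $n+1$ components of $z$. The $2^n$ unit vectors are distinct, so pairwise overlaps are negligible in the tail and $\Pr(Y>y)\sim2^{n-1}G_1(y)$.

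For any $\zeta>0$, choose $y_0$ such that $\Pr(Y>y)\ge(1-\zeta)2^{n-1}G_1(y)$ for all $y\ge y_0$. Conditioning on $\chi^2_n$ gives

$$
\Pr(\chi_n^2+Y>t)\ge(1-\zeta)\,2^{n-1}\big[G_{n+1}(t)-G_n(t-y_0)\big].
$$

As $t\to\infty$, we have $G_n(t-y_0)=o(G_{n+1}(t))$ and $B_n(t)\sim2^{n-1}G_{n+1}(t)$. Together with the lemma, this shows that the worst-case tail for $N$ non-interfering operators is asymptotic to $B_{N-1}(t)$.

### B.3 Many operators

Let $\delta(C)=CC^T$, regarded as a vector in the space of symmetric matrices with the Frobenius scalar product. Then $z$ is a Gaussian symmetric matrix with diagonal variance 1 and off-diagonal variance $1/2$. Eq. (2) becomes

$$
\Delta\chi^2(0)=\sup_C\big[2\,C^TzC-|C|^4\big]=\lambda_{\max}(z)_+^2 .
$$

With this normalisation, $\lambda_{\max}/\sqrt N\to\sqrt2$ in probability [20]. Hence $\Delta\chi^2(0)/N\to2$.

## References

[1] J. Ellis, M. Madigan, K. Mimasu, V. Sanz and T. You, JHEP 04 (2021) 279, arXiv:2012.02779.

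[2] J. J. Ethier et al., JHEP 11 (2021) 089, arXiv:2105.00006.

[3] T. Armadillo et al., arXiv:2604.16596.

[4] J. de Blas, A. Goncalves, V. Miralles, L. Reina, L. Silvestrini and M. Valli, arXiv:2507.06191.

[5] CMS Collaboration, arXiv:2504.02958.

[6] ATLAS Collaboration, JHEP 07 (2026) 238, arXiv:2604.21670.

[7] K. D. Gregersen and J. B. Hansen, arXiv:1509.01808.

[8] F. U. Bernlochner, D. C. Fry, S. B. Menary and E. Persson, arXiv:2207.01350.

[9] ATLAS Collaboration, arXiv:2611.16347.

[10] H. Chernoff, Ann. Math. Statist. 25 (1954) 573.

[11] P. Bürgisser, F. Cucker and M. Lotz, Math. Comp. 77 (2008) 1559; M. Lotz, arXiv:1210.3742; S. Basu and A. Lerario, arXiv:2104.05053.

[12] A. Barvinok, *Approximating a norm by a polynomial*, in Geometric Aspects of Functional Analysis, Springer (2003); Y. Zhang and J. Kileel, *Covering number of real algebraic varieties and beyond* (2023).

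[13] J.-M. Azaïs, F. Dalmao and Y. De Castro, arXiv:2606.17665.

[14] I. Andrews and A. Mikusheva, Econometrica 84 (2016) 1249.

[15] J. W. Pratt, J. Amer. Statist. Assoc. 56 (1961) 549.

[16] A. Goldenshluger, A. Juditsky and A. Nemirovski, Electron. J. Statist. 9 (2015) 1645.

[17] P. Batlle, P. Patil, M. Stanley, H. Owhadi and M. Kuusela, arXiv:2310.02461.

[18] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley (2009).

[19] A. Morgan and A. Sommese, Appl. Math. Comput. 24 (1987) 101.

[20] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press (2010).
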